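\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\title{Noncommutative resolution and $D$-modules for wild quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\AA{\mathbb A}
\def\FF{\mathbb F}
\def\fm{\mathfrak m}
\def\fS{\mathfrak S}
\def\fA{\mathfrak A}
\def\cC{\mathcal C}
\def\lmodules{\text{-}\mathbf{mod}}
\def\GHilb{\mathrm{Hilb}^{G}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\FB}{FB}
\DeclareMathOperator{\Hilb}{Hilb}
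\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\begin{abstract}
Toda and Yasuda proved that for a tame quotient singularity $\Spec R$
and large $e$, the ring $\End_{R^{p^e}}(R)$ has finite global dimension.
We treat a class of groups which contains all tame groups and all
monomial groups, and determine exactly when this remains true in the
wild case. The answer is a condition on conjugacy classes, or
equivalently a decomposition of one subgroup into wreath products.
We also compute the global dimension and decide when the resolution is crepant.
\end{abstract}

\maketitle

\section{Introduction}

This paper grew out of a theorem of Toda and Yasuda \cite{TY}.
Let $k$ be an algebraically closed field of characteristic $p>0$ and
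$G\subset GL_d(k)$ a small finite group acting on $M=\AA^d_k=\Spec S$.
Put $R:=S^G$, $X:=\Spec R$ and, for $q=p^e$,
\[
D_{R,e}:=\End_{R^q}(R).
\]
Their theorem concerns tame groups, those of order prime to $p$.
It says that for large $e$, the ring $D_{R,e}$ is Morita equivalent to
$\End_R(S)$ and has global dimension $d$, and that the F-blowup
$\FB_e(X)$ is the $G$-Hilbert scheme $\GHilb(M)$.

Liedtke and Yasuda \cite{LY} extended this to finite linearly reductive
group schemes. Finiteness of $\gldim D_{R,e}$ for large $e$ is also known
for normal toric rings \cite{SpV,FMS} and, for large $p$, for the cone
over the Grassmannian of planes \cite{RSV}. For a wild group, on the
other hand, $\End_R(S)$ has infinite global dimension (see \cite{LY}).
Two questions remain.

\begin{prob}\label{prob-1}
What replaces $\End_R(S)$ and $\GHilb(M)$ when $G$ is wild?
\end{prob}

\begin{prob}\label{prob-2}
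For which wild $G$ is $D_{R,e}$ a noncommutative (crepant) resolution?
\end{prob}

The second is a case of a problem posed in \cite{TY}.
We solve both for the following groups.
For a $p$-subgroup $Q\subset G$, let $G(Q)$ be the subgroup fixing the
subspace $M^Q$ pointwise. Fix a Sylow $p$-subgroup $P$ and put $H:=G(P)$.

\begin{defn}
We say that $G$ is \emph{of permutation type} if $H$ permutes a basis of $M$.
\end{defn}

A tame group is of permutation type, since $H=1$. So is every monomial
group, and every subgroup of a wreath product $K\wr\fS_n$ with $K$ tame
(Lemma \ref{lem-monomial}). An \emph{isotropy subgroup} of $G$ is the
stabilizer of a point of $M$. The answer to Problem \ref{prob-1} is:

\begin{thm}\label{thm-morita}
Let $G$ be small and of permutation type, and let $q\ge\sharp G$. Then
\[
D_{R,e}\lmodules\cong\End_R\Big(\bigoplus_L S^L\Big)\lmodules,
\]
where $L$ runs over the isotropy subgroups. Moreover $\FB_e(X)$ is the closure in
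$\prod_L\Hilb_{[G:L]}(M/L)$ of the set of tuples $(Z/L)_L$, where $Z\subset M$ is a free orbit.
\end{thm}

To answer Problem \ref{prob-2}, we need a family of permutation groups.
A \emph{basic group} of degree $m$ is either the symmetric group $\fS_m$
with $m=p^j$, $j\ge1$, or a group $\Gamma$ with
$AGL_1(\FF_p)\subset\Gamma\subset\fS_p$ and $m=p$.
A \emph{tower} is a permutation group built from trivial groups,
acting on arbitrary finite sets, by the following two operations:
\begin{itemize}
\item from $H_1$ on $\Omega_1$ and $H_2$ on $\Omega_2$, form $H_1\times H_2$ on $\Omega_1\sqcup\Omega_2$;
\item from $H_1$ on $\Delta\ne\emptyset$ and a basic group $\Gamma$ of degree $m$,
form $H_1\wr\Gamma$ on $\Delta\times\{1,\dots,m\}$.
\end{itemize}

\begin{thm}\label{thm-main}
Let $G$ be small and of permutation type, and let $q\ge\sharp G$.
The following are equivalent.
\begin{enumerate}
\item $D_{R,e}$ has finite global dimension.
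\item For every $p$-subgroup $Q\subset G$, the elements $u$ with $M^u=M^Q$
form exactly one conjugacy class of $G(Q)$.
\item $H$ is a tower.
\end{enumerate}
If they hold, then
\[
\gldim D_{R,e}=d+(p-1)c,
\]
where $c$ is the number of subgroups of $P$ of order $p$ whose fixed space has codimension $p-1$.
\end{thm}

For tame $G$, each $S^L$ is a direct summand of $S$ and $c=0$.
We thus recover the theorem of \cite{TY}, with the bound $q\ge\sharp G$
which was obtained there for abelian groups. In the wild case several things can happen.
For $K\wr\fS_n$ acting on $(\AA^r)^n$, with $K$ small and tame and $r\ge2$,
the global dimension is $d$ in every characteristic. For the alternating
group on $\AA^n$ it is infinite whenever the action is wild.
For $AGL_1(\FF_p)$ on $\AA^p$, $p\ge5$, it is $2d-1$.
The crepant cases are listed in Theorem \ref{thm-crepant}.
Wild groups which are not of permutation type are not treated here.

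\begin{rem}
Hashimoto and Singh \cite{HS} showed that invariant rings of monomial groups have finite
F-representation type. Proposition \ref{prop-frobenius} refines this,
and like their result it builds on the method of Smith and Van den Bergh \cite{SV}.
Tambara \cite{Ta} determined when the endomorphism ring of the sum of \emph{all}
transitive permutation modules has finite global dimension: $P$ must have order at most two.
This corresponds to the regular representation in Theorem \ref{thm-main}.
The other classical input is the finite global dimension of Schur algebras,
which we use in the precise form due to Totaro \cite{To}.
\end{rem}

Section 2 proves Theorem \ref{thm-morita} and passes from $G$ to $H$.
The implications (1)$\Rightarrow$(2), (2)$\Rightarrow$(3) and (3)$\Rightarrow$(1)
of Theorem \ref{thm-main} occupy Sections 3, 4 and 5 respectively.
Section 6 deals with crepancy and with the examples.

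\subsection*{Convention and notation}

A linear group is small if no nontrivial element fixes a hyperplane pointwise.
We write $\add N$ for the category of direct summands of finite sums of copies of $N$,
and $[m]:=\{1,\dots,m\}$. Our graded algebras are nonnegatively graded, have
finite dimensional components, and are finite over a finitely generated central graded subalgebra.
The global dimension of such an algebra is the maximum of the projective dimensions
of its graded simple modules, which can be read off from minimal graded resolutions.
In particular it is additive in tensor products over $k$.

\section{Isotropy subgroups and Frobenius maps}

\subsection{Permutation modules and their endomorphism rings}

In this subsection $G\subset GL_d(k)$ is any finite group.
The pointwise stabilizer of a subspace of $M$ is the stabilizer of a general point of it.
Hence the isotropy subgroups include $1$, $G$ and the groups $G(Q)$,
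and they are closed under intersection and conjugation. Put
\[
\cC_G:=\add\bigoplus_L k[G/L],
\]
where $L$ runs over the isotropy subgroups. Choose $U$ with $\add U=\cC_G$ and define
\[
A_G:=(S\otimes\End_k U)^G,\qquad E_G:=\End_G(U).
\]
Up to Morita equivalence these do not depend on $U$.
The algebra $A_G$ is graded, with degree zero part $E_G$.
The degree zero part of a minimal graded resolution of an $E_G$-module is a
projective resolution over $E_G$. Therefore
\begin{equation}\label{eq-degree-zero}
\gldim E_G\le\gldim A_G.
\end{equation}

For any subgroup $L$, restriction carries $\cC_G$ into $\cC_L$ by Mackey's formula.
If $L$ is an isotropy subgroup, then induction carries $\cC_L$ into $\cC_G$.

\begin{lem}\label{lem-induction}
Let $L\subset G$ be a subgroup such that induction carries $\cC_L$ into $\cC_G$.
Then $\gldim A_L\le\gldim A_G$, with equality if $p\nmid[G:L]$.
The same holds for $E_L$ and $E_G$.
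\end{lem}

\begin{proof}
Regard $A_G$-modules as contravariant additive functors on the category
$\add(S\otimes U)$ of equivariant $S$-modules, and likewise for $L$.
The functors $\Ind$ and $\Res$ between these two categories are adjoint on both sides.
So composition with either of them is exact and preserves projective modules.
The identity functor is a direct summand of $\Res\circ\Ind$, which gives the inequality.
If $p\nmid[G:L]$, it is also a direct summand of $\Ind\circ\Res$, which gives the reverse one.
For the last assertion, replace $S$ by $k$.
\end{proof}

Since $H$ is an isotropy subgroup containing $P$, we obtain
\begin{equation}\label{eq-reduction}
\gldim A_G=\gldim A_H.
\end{equation}

\begin{lem}\label{lem-monomial}
Suppose that $G$ permutes the summands of a decomposition $M=\bigoplus M_i$, and that
the stabilizer of each $M_i$ acts on it through a group of order prime to $p$.
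Then $G$ is of permutation type.
\end{lem}

\begin{proof}
The stabilizer of $M_i$ in $P$ acts trivially on $M_i$.
So we can choose bases of the $M_i$ whose union is $P$-stable.
The vectors in one $P$-orbit lie in distinct summands.
An element of $H$ fixes their sum and permutes the summands, hence it permutes these vectors.
\end{proof}

\subsection{Frobenius maps}

From now on $G$ is small and of permutation type.

\begin{prop}\label{prop-frobenius}
If $q\ge\sharp G$, then $\add R^{1/q}=\add\bigoplus_L S^L$,
and $D_{R,e}$ is Morita equivalent to $A_G$.
\end{prop}

\begin{proof}
Take coordinates which are permuted by $H$, and let $\fm\subset S$ be the ideal of the origin.
We first show that $\add(S/\fm^{[q]})=\cC_G$.
As an $H$-module, $S/\fm^{[q]}$ is the permutation module on the monomials with exponents less than $q$.
The stabilizer of a monomial is an isotropy subgroup of $H$.
As $p\nmid[G:H]$, the $G$-module $S/\fm^{[q]}$ is a summand of the module induced from its restriction.
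So it belongs to $\cC_G$.

Conversely let $v\in M$ have stabilizer $L$. There is a polynomial $f_0$ of degree at most
$[G:L]-1$ which is $1$ at $v$ and $0$ at the other points of $Gv$.
The $L$-invariant polynomial $\prod_{l\in L}lf_0$ has the same values on $Gv$, and has degree less than $\sharp G$.
It provides a $G$-linear section of the restriction map from the polynomials of degree less than $q$
to the functions on $Gv$. These polynomials form a direct summand of $S/\fm^{[q]}$.
Hence so does $k[G/L]$.

Now $U:=S^{1/q}/\fm S^{1/q}$ is a Frobenius twist of $S/\fm^{[q]}$.
Permutation modules are isomorphic to their twists, so $\add U=\cC_G$.
The surjection $S^{1/q}\to U$ has an $H$-linear section given by monomials.
Averaging over $G/H$, we get a $G$-linear section.
Thus $S^{1/q}\cong S\otimes U$ as equivariant $S$-modules, and $R^{1/q}\cong(S\otimes U)^G$.
The first assertion follows, because $(S\otimes k[G/L])^G=S^L$.

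Since $G$ acts freely in codimension one, the functor of invariants is fully faithful on
equivariant reflexive $S$-modules. Hence
$D_{R,e}\cong\End_R(R^{1/q})\cong(S\otimes\End_kU)^G$.
\end{proof}

\subsection{F-blowups}

\begin{proof}[Proof of Theorem \ref{thm-morita}]
The equivalence follows from Proposition \ref{prop-frobenius}.
The blowup at a module $N$ is the universal proper birational morphism on which
the pull-back of $N$ modulo torsion is locally free, and $\FB_e(X)$ is the blowup at $R^{1/q}$
(see \cite{Ya} and \cite[\S4]{LY}). The blowup at a direct sum is the main component of the
fiber product of the blowups at the summands. In particular it depends only on $\add N$.
Finally the blowup at $S^L$ is the closure of the set of general fibers of $M/L\to X$
in $\Hilb_{[G:L]}(M/L)$.
\end{proof}

The factor with $L=1$ gives a morphism $\FB_e(X)\to\GHilb(M)$.
In the wild case the other factors cannot be omitted.

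\begin{expl}
Let $p=2$, $G=\langle1+s,1+t\rangle\cong(\mathbb Z/2)^2$ and
$M=k[s,t]/(s^2,t^2)\otimes W$ with $\dim W=2$. Identify $W$ with $st\otimes W$.
For a basis $a,b$ of $W$, the orbit of $z=t\otimes a+s\otimes b$ is $z+\{0,a,b,a+b\}$.
Multiply it by $\lambda$ and let $\lambda\to0$. The limit in $\GHilb(M)$ is the subscheme of $W$
defined by the squares of all linear forms, whatever $a$ and $b$ are.

Now take $L=\langle1+s\rangle$. No $L$-invariant linear form separates $z$ from $z+b$.
For $\ell\in W^*$, viewed as a function of the coefficient of $st$, the $L$-norm of $\ell$
takes the values $0$ and $\ell(b)\ell(a+b)$ at these points.
So the limit in $\Hilb_2(M/L)$ determines the quadratic form $\ell\mapsto\ell(b)\ell(a+b)$ up to a scalar.
Thus $\FB_e(X)\to\GHilb(M)$ is not finite.
\end{expl}

\section{Characters and conjugacy classes}

By Proposition \ref{prop-frobenius} and \eqref{eq-reduction}, Theorem \ref{thm-main} is a statement about $H$.
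We therefore consider a faithful permutation group $H$ on a finite set $\Omega$, acting on $k^\Omega$.
Its isotropy subgroups are the subgroups which preserve each part of some partition of $\Omega$.
A proper isotropy subgroup has more orbits than $H$.

We say that $H$ has \emph{$p$-power orbits} if the length of each orbit is a power of $p$.
A Sylow $p$-subgroup then has the same orbits \cite[Theorem 3.4]{Wi}.
An element of $H$ is \emph{full} if its cycles are the orbits of $H$.
Consider the following condition on a group $H$ with $p$-power orbits:
\begin{enumerate}
\item[(F)] Every isotropy subgroup with $p$-power orbits, including $H$ itself,
has exactly one conjugacy class of full elements.
\end{enumerate}
It is inherited by isotropy subgroups with $p$-power orbits.

The group $H=G(P)$ has the same orbits as $P$. For a $p$-subgroup $Q\subset H$,
the group $G(Q)$ consists of the elements of $H$ which preserve each $Q$-orbit,
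and $M^u=M^Q$ means that $u$ is a full element of $G(Q)$.
Every isotropy subgroup of $H$ with $p$-power orbits arises in this way from its Sylow $p$-subgroup.
So condition (2) of Theorem \ref{thm-main} is equivalent to (F).

We recall that a direct summand $Y$ of a permutation module lifts uniquely to a direct summand
of a permutation lattice over the Witt ring of $k$. If $\chi_Y$ is the character of the lift, then
$\dim\Hom(Y,Y')=\langle\chi_Y,\chi_{Y'}\rangle$ (see \cite[\S3.11]{Be}).

\begin{lem}\label{lem-basis}
If $\gldim E_L<\infty$, then the characters $\chi_Y$ of the indecomposable modules $Y\in\cC_L$
form a basis of the lattice of virtual characters of $L$.
\end{lem}

\begin{proof}
The Gram matrix of the $\chi_Y$ is the Cartan matrix of $E_L$.
It is invertible over $\mathbb Z$, since every simple module has a finite projective resolution \cite{Ei}.
So the $\chi_Y$ form a basis of a unimodular sublattice $\mathcal L$,
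and the lattice of virtual characters is $\mathcal L\oplus\mathcal L^\perp$.
An irreducible character has norm one, and hence lies in $\mathcal L$ or in $\mathcal L^\perp$.
The latter is impossible, as the regular character lies in $\mathcal L$.
\end{proof}

\begin{prop}\label{prop-necessary}
If $H$ has $p$-power orbits and $\gldim A_H<\infty$, then $H$ satisfies \textup{(F)}.
\end{prop}

\begin{proof}
By Lemma \ref{lem-induction} and \eqref{eq-degree-zero}, Lemma \ref{lem-basis} applies to every isotropy subgroup.
Let $L$ be one with $p$-power orbits. A proper isotropy subgroup $L'$ of $L$ contains
neither a full element nor a Sylow $p$-subgroup of $L$. In particular $k$ is not a summand of $k[L/L']$.

Every indecomposable $Y\not\cong k$ in $\cC_L$ is a summand of some such $k[L/L']$.
A full element $u$ is a $p$-element without fixed points on $L/L'$.
So the lift of $Y$ restricts to a sum of nontrivial transitive permutation lattices of $\langle u\rangle$,
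and $\chi_Y(u)=0$. Therefore every class function is constant on the set of full elements.
This shows that there is at most one class of them.

Let $\chi$ be the class function with $\langle\chi,1\rangle=1$ and
$\langle\chi,\chi_Y\rangle=0$ for all indecomposable $Y\not\cong k$.
For $L'$ as above and $Y'\in\cC_{L'}$, the module $\Ind Y'$ lies in $\cC_L$ and has no trivial summand.
By Frobenius reciprocity and Lemma \ref{lem-basis} for $L'$, the function $\chi$ vanishes on $L'$.
An element which is not full lies in such an $L'$. As $\chi\ne0$, a full element exists.
\end{proof}

\section{The structure of the permutation group}

In this section $H$ is a permutation group on $\Omega$ with $p$-power orbits which satisfies (F).
We prove that $H$ is a tower.

\begin{lem}\label{lem-frattini}
Let $K\triangleleft K'$ be permutation groups with the same $p$-power orbits.
If $K$ has exactly one class of full elements, then $K'/K$ is a $p$-group.
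\end{lem}

\begin{proof}
For a full element $w\in K$ we have $K'=K\cdot C_{K'}(w)$.
A permutation which commutes with $w$ and preserves its cycles acts on each of them as a power of $w$.
So $C_{K'}(w)$ is a $p$-group.
\end{proof}

\subsection{Direct products}

Let $P$ be a Sylow $p$-subgroup of $H$ and $O$ an orbit with $\sharp O>1$.
Being a $p$-group, $P$ preserves a partition of $O$ into $p$ blocks.
This partition is unique, since $P$ contains an element acting on $O$ as a single cycle.
We call its parts the \emph{top blocks} of $O$, and write $P_O$ for the kernel of the action on them.
It has index $p$ in $P$.

Two nontrivial orbits $O,O'$ are \emph{linked} if $P_O=P_{O'}$.
This does not depend on the choice of $P$.
A \emph{component} of $H$ is the union of a class of linked orbits.
For a subset $\Sigma\subset\Omega$ and a subgroup $K$, let $K_{[\Sigma]}$ be the group of
elements of $K$ which fix every point outside $\Sigma$.

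\begin{prop}\label{prop-product}
\begin{enumerate}
\item On each orbit $O$, the group $P$ induces a Sylow $p$-subgroup of $\Sym(O)$.
\item We have $H=\prod_\Sigma H_{[\Sigma]}$, where $\Sigma$ runs over the components.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\sharp P$, the case $P=1$ being trivial.
Let $u$ be a full element. It is conjugate to the full element $u^{1+p}$.
The automorphism $u\mapsto u^{1+p}$ of $\langle u\rangle$ has $p$-power order,
so the conjugating element $h$ can be taken to be a $p$-element.
We may suppose that $P\supset\langle u,h\rangle$. Then
\begin{equation}\label{eq-commutator}
u^p\in[P,P].
\end{equation}

Let $\Sigma$ be a component and $N:=P_O$ for $O\subset\Sigma$.
The group $N$ has $p$ orbits on each $H$-orbit in $\Sigma$, and is transitive on the other $H$-orbits.
Let $L$ be the isotropy subgroup of $H$ preserving each $N$-orbit.
It contains no Sylow $p$-subgroup of $H$, so $N$ is a Sylow $p$-subgroup of $L$.
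The induction hypothesis applies to $L$, and $u$ permutes the components of $L$.

\emph{Step 1.} Let $O\subset\Sigma$ with $\sharp O>p$. We claim that the $p$ orbits of $N$ in $O$
lie in $p$ different components of $L$. They are permuted cyclically by $u$, so otherwise they are all linked.
Their common kernel $N'\subset N$ is then normal of index $p^2$ in $P$, and so contains $[P,P]$.
But $N'$ has $p^2$ orbits on $O$, which $u$ permutes cyclically. This contradicts \eqref{eq-commutator}.

By the claim and the induction hypothesis, $N$ induces on $O$ the product of Sylow $p$-subgroups
of the symmetric groups of the $p$ top blocks. This proves (1).
The claim also shows that a component of $L$ which meets $\Sigma$ is not $u$-stable,
whereas one which meets $\Omega\setminus\Sigma$ is. So no component meets both, and
\begin{equation}\label{eq-split}
N=N_{[\Sigma]}\times N_{[\Omega\setminus\Sigma]}.
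\end{equation}

\emph{Step 2.} We claim that three distinct kernels $P_{O_1},P_{O_2},P_{O_3}$
never contain a common subgroup of index $p^2$. Suppose that they do.
Then $P$ acts on the $3p$ top blocks through a plane $\Pi$ in the translation group $\FF_p^3$.
Its equation is $a_1x_1+a_2x_2+a_3x_3=0$ with all $a_i\ne0$.
If $p=2$, this is impossible, because $u$ maps to $(1,1,1)$.

Let $p$ be odd, and form $N$ and $L$ from $O_1$. Take a full element $w$ of $L$ lying in $N$,
and $t\in L$ with $twt^{-1}=w^{-1}$. The element $t$ fixes each top block of $O_1$.
On $O_2$ and $O_3$, the element $w$ is a single cycle and the top blocks are the orbits of $w^p$.
So $t$ permutes these blocks, and acts on $\FF_p^3$ by conjugation as $\mathrm{diag}(1,-1,-1)$.
The image of $\langle P,t\rangle$ in the group of permutations of the $3p$ blocks
therefore contains $\Pi+t\Pi=\FF_p^3$.
But the image of its Sylow subgroup $P$ has order $p^2$, a contradiction.

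\emph{Step 3.} We prove (2). We may suppose that there is a component $\Sigma'\ne\Sigma$.
Let $N'$ and $L'$ be the groups formed from it. By Step 1, the component of $L'$ containing
an orbit $O\subset\Sigma$ is disjoint from $\Sigma'$. It thus consists of the nontrivial $H$-orbits $O''$
outside $\Sigma'$ with $P_{O''}\cap N'=P_O\cap N'$. By Step 2, this component is $\Sigma$.
By induction, $N'_{[\Sigma]}$ is transitive on $O$, and so is not contained in $N$.
Together with \eqref{eq-split}, this gives $P=P_{[\Sigma]}\times P_{[\Omega\setminus\Sigma]}$.
As $\Sigma$ was arbitrary, $P=\prod_\Sigma P_{[\Sigma]}$.

The normal subgroup $\prod_\Sigma H_{[\Sigma]}$ of $H$ thus contains $P$.
Its factors are isotropy subgroups with $p$-power orbits, so it has exactly one class of full elements.
By Lemma \ref{lem-frattini}, it equals $H$.
\end{proof}

\subsection{Wreath products}

\begin{prop}\label{prop-wreath}
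Suppose that $\Omega$ is a single component. Then $\Omega\cong\Delta\times[m]$ and $H=K_1\wr\Gamma$,
where $\Gamma$ is a basic group of degree $m$, and $K_1$ is a group on $\Delta$ with $p$-power orbits satisfying \textup{(F)}.
\end{prop}

\begin{proof}
Among the nontrivial primitive actions of $H$ on block systems of its orbits, choose one whose kernel $K$ has maximal order.
Let $m$ be its degree and $\Gamma:=H/K\subset\fS_m$.
The group $K$ is an isotropy subgroup. Being normal, it has $p$-power orbits.

\emph{Step 1: the sets $O/K$.}
The Sylow subgroup $P\cap K$ of $K$ fixes the top blocks of the chosen orbit, and hence those of every orbit $O$.
So $O/K$ is a nontrivial $\Gamma$-set. By the maximality of $K$, the group $\Gamma$ acts faithfully
on a primitive quotient of $O/K$. A full element of $H$ has order $m$ in $\Gamma$,
and acts as a single cycle on both $O/K$ and this quotient.
Hence $O/K$ itself is a faithful primitive $\Gamma$-set with $m$ elements.

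We show that it is isomorphic to $[m]$. Let $\Gamma_1\subset\Gamma$ be the stabilizer of $1\in[m]$.
By Proposition \ref{prop-product}(1), $\Gamma$ contains a Sylow $p$-subgroup of $\fS_m$, and so a $p$-cycle.
If $m>p$, Jordan's theorems \cite[Theorems 13.3, 13.9]{Wi} show that $\Gamma=\fS_m$,
or that $p$ is odd and $\Gamma$ is the alternating group $\fA_m$.
Since $m\ne6$, such a group has only one faithful transitive action of degree $m$.

If $m=p$, then $\Gamma\supset AGL_1(\FF_p)$, because a full element is conjugate to its powers with exponent prime to $p$.
Both $k[O/K]$ and $k^m$ are the projective cover of the trivial $\Gamma$-module.
As $\Gamma$ is doubly transitive on $[m]$, it follows that $\Gamma_1$ has two orbits on $O/K$.
Its subgroup $\FF_p^\times$ normalizes the $p$-cycle, and so has orbits of lengths $1$ and $p-1$ there.
Hence $\Gamma_1$ fixes a point of $O/K$, as required.

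\emph{Step 2: the base group.}
The group $H$ permutes the components of $K$. Let $\sharp O>m$. By primitivity, the $m$ orbits of $K$ in $O$
are either all linked or lie in $m$ different components.
In the first case, $P\cap K$ acts on their $pm$ top blocks through a group of order $p$.
But by Proposition \ref{prop-product}(1), it acts through a group of order $p^m$. So the second case holds.

Thus each $H$-orbit of components of $K$ is isomorphic to $[m]$,
and so is each $H$-orbit of points fixed by $K$.
From each of these orbits choose a member fixed by $\Gamma_1$, and let $\Delta$ be their union.
The translates $\Delta=\Delta_1,\dots,\Delta_m$ form a partition of $\Omega$,
and each $H$-orbit meets $\Delta$ in a single $K$-orbit.
By Proposition \ref{prop-product}(2),
\[
K=K_1\times\dots\times K_m,\qquad K_i:=K_{[\Delta_i]}.
\]
The group $K_1$ is an isotropy subgroup with $p$-power orbits, so it satisfies (F).

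\emph{Step 3: the stabilizer of $\Delta$.}
Let $K_1'$ be the group induced on $\Delta$ by its stabilizer in $H$.
It normalizes $K_1$ and has the same orbits.
By Lemma \ref{lem-frattini}, $K_1'/K_1$ is a $p$-group, and it is a quotient of $\Gamma_1$.
If $m=p$ or if $p$ is odd, then $\Gamma_1$ has no nontrivial quotient which is a $p$-group.

Let $p=2$ and $m\ge4$. Then $\Gamma_1$ is generated by transpositions $(i\,j)$.
The preimage $L\subset H$ of $\langle(i\,j)\rangle$ is an isotropy subgroup with $2$-power orbits.
Its orbits in $\Delta_i\cup\Delta_j$ are exactly those on which $K$ is intransitive, so they form a component of $L$.
By Proposition \ref{prop-product}(2), the transposition lifts to an element which is the identity on $\Delta$.

In all cases $K_1'=K_1$. So $H$ embeds in $K_1\wr\Gamma$, and equality holds by Step 2.
Finally, every $m$-cycle of $\Gamma$ lifts to a full element of $K_1\wr\Gamma$.
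For odd $m$, the $m$-cycles form two classes in $\fA_m$. Hence $\Gamma\ne\fA_m$, and $\Gamma$ is basic.
\end{proof}

\begin{cor}\label{cor-tower}
The group $H$ is a tower.
\end{cor}

\begin{proof}
Apply Propositions \ref{prop-product} and \ref{prop-wreath} and induction on $\sharp H$.
\end{proof}

\section{Global dimension of towers}

\subsection{Basic groups}

The algebra $E_{\fS_n}$ is Morita equivalent to the Schur algebra $\End_{\fS_n}((k^n)^{\otimes n})$.
Totaro \cite[Theorem 2]{To} proved that its global dimension is $2(n-\alpha_p(n))$,
where $\alpha_p(n)$ is the sum of the digits of $n$ in base $p$.

\begin{lem}\label{lem-basic}
Let $\Gamma$ be a basic group of degree $m$.
\begin{enumerate}
\item If $\Gamma'\subset\Gamma$ is the isotropy subgroup of a partition of $[m]$ with at least $r$ parts,
then $\gldim E_{\Gamma'}\le2(m-r)$.
\item If $m=p$, then $\gldim E_\Gamma=2p-2$ and $\gldim A_\Gamma\ge2p-1$.
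\end{enumerate}
\end{lem}

\begin{proof}
For $\Gamma=\fS_m$, the algebra $E_{\Gamma'}$ is Morita equivalent to a tensor product of Schur algebras,
and (1) follows from Totaro's theorem.

Let $m=p$. Proper isotropy subgroups have order prime to $p$.
So $\cC_\Gamma=\add(k\oplus k\Gamma)$, and (1) will follow from (2).
Put $N:=AGL_1(\FF_p)$. Its Sylow subgroup fixes exactly one point of $\Gamma/N$,
so $k[\Gamma/N]$ is the sum of $k$ and a projective module.
Lemma \ref{lem-induction}, applied to $N\subset\Gamma$ and to $N\subset\fS_p$, gives
$\gldim E_\Gamma=\gldim E_N=\gldim E_{\fS_p}=2p-2$.

Let $V$ be an $E_\Gamma$-module of projective dimension $2p-2$.
Each graded piece of $S\otimes U$ lies in $\cC_\Gamma$, so $A_\Gamma$ is a projective right $E_\Gamma$-module.
The minimal resolution of $V$ therefore induces that of $V':=A_\Gamma\otimes_{E_\Gamma}V$.
Multiplication by $z:=x_1\cdots x_p$ on $S$ is a split injection of $\Gamma$-modules.
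Hence the central element $z$ is a nonzerodivisor on $V'$, and $V'/zV'$ has projective dimension $2p-1$.
\end{proof}

\subsection{Invariants of tensor powers}

The next proof applies a nonadditive functor to a simplicial resolution, following Dold and Puppe \cite{DP}.

\begin{prop}\label{prop-tensor}
Let $B'$ be a graded algebra with $\gldim B'\le g$, and $\Gamma$ a basic group of degree $m$.
Put $B:=\Mat_m(B')$ and $C:=(B^{\otimes m})^\Gamma$. Then
\[
\gldim C\le\max\{mg,\ g+2m-2\}.
\]
\end{prop}

\begin{proof}
We begin with a remark. Let $\Gamma'$ be the isotropy subgroup of a partition of $[m]$.
Let $F_1,\dots,F_m$ be finitely generated projective $B$-modules with $F_a=F_b$ whenever $a$ and $b$ lie in the same part. Then
\begin{equation}\label{eq-projective}
(F_1\otimes\dots\otimes F_m)^{\Gamma'}\text{ is a projective $C$-module.}
\end{equation}
Indeed, write $B\cong F^{\oplus m}$. The module in question is a summand of
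$((F^{\oplus s})^{\otimes m})^\Gamma$ for large $s$.
This is a direct sum of modules $(F^{\otimes m})^{\Gamma''}$ with $\Gamma''$ an isotropy subgroup.
Each of them already occurs for $s=m$, that is, as a summand of $C$.

Let $\bar B$ be the quotient of $B$ by its graded radical.
By Wedderburn's principal theorem, we may also regard $\bar B$ as a subalgebra of $B$. Put
\[
\bar C:=(\bar B^{\otimes m})^\Gamma,\qquad\bar C':=(\bar B^{\otimes m})^{\Gamma'}.
\]
The map $C\to\bar C$ is surjective, and the degree zero part of its kernel is nilpotent.
So every graded simple $C$-module $V$ is a $\bar C$-module.
By \eqref{eq-projective} for the opposite algebra of $\bar B$, the algebra $\bar C'$ is a projective right $\bar C$-module.

Write $\bar B=\prod_{i\in I}\End_k(W_i)$, where $\dim W_i\ge m$. Then
\[
\bar C'=\prod_f\End_{\Gamma'_f}(W_{f(1)}\otimes\dots\otimes W_{f(m)}),
\]
where $f$ runs over the maps $[m]\to I$ modulo $\Gamma'$, and $\Gamma'_f$ is the stabilizer of $f$.
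The factor indexed by $f$ is Morita equivalent to $E_{\Gamma'_f}$.
If the partition defining $\Gamma'$ has $r$ parts, Lemma \ref{lem-basic} therefore gives
\begin{equation}\label{eq-bound}
\gldim\bar C'\le2(m-r).
\end{equation}

Now choose a resolution $F_\bullet\to\bar B$ of length at most $g$ by finitely generated projective
$B\otimes\bar B^{\mathrm{op}}$-modules. Let $K_\bullet$ be the corresponding simplicial bimodule, so that
\[
K_j=\bigoplus_{J\subset[j]}F_{\sharp J}.
\]
The augmentation $K_\bullet\to\bar B$ is a simplicial homotopy equivalence of vector spaces,
and any functor applied degreewise preserves this property.
So the normalized complex $N_\bullet$ of $(K_\bullet^{\otimes m})^\Gamma$ is a resolution of $\bar C$ by $(C,\bar C)$-bimodules.
Its term $N_j$ is the direct sum of the bimodules
\[
N_{\mathbf J}:=(F_{\sharp J_1}\otimes\dots\otimes F_{\sharp J_m})^{\Gamma'}.
\]
Here $\mathbf J=(J_1,\dots,J_m)$ runs, modulo $\Gamma$, over the tuples with $\bigcup J_a=[j]$,
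and $\Gamma'$ is the stabilizer of $\mathbf J$.
If $r$ is the number of distinct sets $J_a$ and $N_{\mathbf J}\ne0$, then $j\le rg$.

The right action of $\bar C$ on $N_{\mathbf J}$ extends to $\bar C'$. Hence
\[
N_{\mathbf J}\otimes^{\mathbf L}_{\bar C}V\cong N_{\mathbf J}\otimes^{\mathbf L}_{\bar C'}(\bar C'\otimes_{\bar C}V).
\]
By \eqref{eq-projective} and \eqref{eq-bound}, this is represented by a complex of projective $C$-modules
in homological degrees $0,\dots,2(m-r)$.
Since $V\cong N_\bullet\otimes^{\mathbf L}_{\bar C}V$, the projective dimension of $V$ is at most
$\max_{1\le r\le m}(rg+2(m-r))$. The maximum is attained at $r=1$ or at $r=m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

We have $\gldim D_{R,e}=\gldim A_H$.
Proposition \ref{prop-necessary} gives (1)$\Rightarrow$(2), and Corollary \ref{cor-tower} gives (2)$\Rightarrow$(3).
As $G$ is small, $H$ contains no transposition.
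Let $c(H)$ be the number of subgroups of a Sylow $p$-subgroup of $H$ which are generated by a $p$-cycle.
This is the number $c$ of the theorem. It remains to show that a tower $H$ without transpositions satisfies
\begin{equation}\label{eq-formula}
\gldim A_H=\sharp\Omega+(p-1)c(H).
\end{equation}

We prove the upper bound by induction on the construction of $H$.
For a trivial group, $A_H$ is a polynomial ring in $\sharp\Omega$ variables.
For a direct product we can take $A_H=A_{H_1}\otimes A_{H_2}$, and both sides of \eqref{eq-formula} are additive.

Let $H=H_1\wr\Gamma$ act on $\Omega=\Delta\times[m]$.
Write $U_s(\Omega)$ for the permutation module on the maps $\Omega\to[s]$.
We have $\add U_s(\Omega)=\cC_H$ for $s\ge\sharp\Omega$.
For such $s$, the module $U:=(U_s(\Delta)^{\oplus m})^{\otimes m}$ has $U_s(\Omega)$ as a summand,
and is a summand of $U_{ms}(\Omega)$. So $\add U=\cC_H$, and with this choice
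\[
A_H=(\Mat_m(A_{H_1})^{\otimes m})^\Gamma.
\]
If $\sharp\Delta\ge2$, apply Proposition \ref{prop-tensor} with $g=\sharp\Delta+(p-1)c(H_1)\ge2$.
It gives $\gldim A_H\le mg$. An element with nontrivial image in $\Gamma$ and of order $p$ moves at least $2p$ points.
So $c(H)=m\,c(H_1)$, and $mg$ is the required bound.
If $\sharp\Delta=1$, then $H=\Gamma$ has degree $p$, as it contains no transposition.
Here $c(H)=1$, and Proposition \ref{prop-tensor} with $g=1$ gives the bound $2p-1$.

The same induction shows that $H$ has an isotropy subgroup $L$ which is a product of $c=c(H)$
basic groups of degree $p$, acting on disjoint sets of $p$ points and fixing the other points.
Lemmas \ref{lem-induction} and \ref{lem-basic} give
\[
\gldim A_H\ge\gldim A_L\ge c(2p-1)+(\sharp\Omega-cp).
\]
This is the lower bound in \eqref{eq-formula}. \qed

\section{Crepancy and examples}

As in \cite{LY}, we call $D_{R,e}$ \emph{crepant} if it is a Cohen--Macaulay $R^q$-module and has global dimension $d$.

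\begin{thm}\label{thm-crepant}
Let $G$ be small and of permutation type, and let $q\ge\sharp G$.
Then $D_{R,e}$ is crepant if and only if $H$ is a direct product of a trivial group and of
basic groups, each acting on two copies of its natural set.
\end{thm}

\begin{proof}
We have $\add(\End_kU)=\cC_G$, since $\cC_G$ contains $k$ and is closed under duals and tensor products.
So $D_{R,e}$ is Cohen--Macaulay if and only if $S^L$ is so for every isotropy subgroup $L$.
After conjugation, $L\cap H$ has index prime to $p$ in $L$, and then $S^L$ is a summand of $S^{L\cap H}$.
Thus it is enough to consider $L\subset H$.

Kemper \cite[Theorem 3.1]{Ke} proved that if a Sylow $p$-subgroup $Q$ of $L$ has order $p$, then
$\depth S^L=\min\{d,\dim M^Q+i+1\}$, where $i$ is the least positive integer with $H^i(L,S)\ne0$.
Let $L$ be a basic group of degree $p$ acting on $r$ copies of $[p]$ and fixing the other points.
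Then $S$ is a sum of trivial and projective $L$-modules, so $i=2p-3$.
As $M^Q$ has codimension $r(p-1)$, the ring $S^L$ is Cohen--Macaulay if and only if $r\le2$.

Suppose that $D_{R,e}$ is crepant. Then $H$ is a tower with $c=0$,
so $\sharp\Delta\ge2$ in each wreath product used to build it.
In $H_1\wr\Gamma$, the subgroup preserving each set $\{\delta\}\times[m]$ is $\Gamma$.
Hence $H$ has an isotropy subgroup $L$ as above with $r=\sharp\Delta$.
So $\sharp\Delta=2$, and $H_1=1$ because there is no transposition.

Conversely let $H$ be as stated. It is a tower with $c=0$.
Its isotropy subgroups are products of tame groups, basic groups of degree $p$ and symmetric groups $\fS_n$,
each acting on two copies of a set. It remains to see that
$T:=k[x_1,\dots,x_n,y_1,\dots,y_n]^{\fS_n}$ is Cohen--Macaulay.
For the lexicographic order on the monomials in $x$, the leading terms of elements of $T$ are the terms $f(y)x^v$
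with $v_1\ge\dots\ge v_n$ and $f$ invariant under the stabilizer of $v$.
These $f$ form a free $k[y]^{\fS_n}$-module. A basis consists of the Schubert polynomials
of the permutations whose descents lie in $\{i\mid v_i>v_{i+1}\}$.
So the span of the leading terms is free over $k[y]^{\fS_n}[x_1,x_1x_2,\dots,x_1\cdots x_n]$.
Hence $T$ is free over $k[x]^{\fS_n}\otimes k[y]^{\fS_n}$.
\end{proof}

\begin{expl}
In each case, let $q\ge\sharp G$.
\begin{enumerate}
\item Let $K\subset GL_r(k)$ be small and tame, $r\ge2$, and let $G=K\wr\fS_n$ act on $(\AA^r)^n$.
Then $H$ is a product of groups $\fS_{p^j}$, $j\ge0$, each acting on $r$ copies of $[p^j]$.
So $\gldim D_{R,e}=rn$ for every $p$, and $D_{R,e}$ is crepant if and only if $r=2$ or $p>n$.
\item Let $G=\fA_n$ act on $\AA^n$, and suppose that $p$ divides $\sharp G$.
For odd $p$, the isotropy subgroup $\fA_p$ has two classes of full elements.
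For $p=2$, the isotropy subgroup $\fA_4$ has none. So $\gldim D_{R,e}=\infty$.
\item Let $G=AGL_1(\FF_p)$ act on $\AA^p$, with $p\ge5$. Then $H=G$ and $c=1$, so $\gldim D_{R,e}=2p-1$.
\item Let $p=2$, and let $G$ be any small group of order $2$ modulo $4$.
Then $H$ has a normal subgroup $K$ of index two and odd order.
The $K$-stable complement of $M^K$ is $P$-stable and meets $M^P$ trivially, so it is zero.
Hence $H=P$, which permutes a basis. So $\gldim D_{R,e}=d$.
\end{enumerate}
\end{expl}

Condition (2) of Theorem \ref{thm-main} makes sense for every finite linear group.

\begin{prob}
Is it still equivalent to (1) if we only assume that $P$ permutes a basis?
Is there a small group for which $P$ permutes no basis, but $D_{R,e}$ has finite global dimension for large $e$?
\end{prob}

\end{document}
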